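\documentclass[a4paper]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\SITES}{\mathcal{S}}
\newcommand{\MA}{\mathfrak{M}}
\newcommand{\fpvd}{\mathfrak{F}}
\newcommand{\REG}{\mathcal{R}}
\newcommand{\ACT}{\mathcal{A}}
\newcommand{\dn}{^{\downarrow}}
\let\leq\leqslant
\let\geq\geqslant

\title{Farthest-Polygon Voronoi Diagrams in Optimal Deterministic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that computes the farthest-site Voronoi
diagram of $k$ disjoint connected polygonal sites in general position, with $n$
edges in total, in time $O(n+k\log k\,\log(2n/k))$. This is $O(n\log k)$, so it
is worst-case optimal in terms of~$n$, and it improves the $O(n\log^3 n)$ bound
of Cheong et al. The running time is linear once $n=\Omega(k\log k\log\log k)$,
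and it is always within a factor $O(\log\log k)$ of the lower bound
$\Omega(n+k\log k)$. If no site is vastly larger than the average, the
algorithm meets this lower bound.
\end{abstract}

\section{Introduction}

Let $\SITES$ be a family of $k$ disjoint connected polygonal sites with $n$
edges in total, and measure the distance from a point to a site by the nearest
point of the site. The \emph{farthest-polygon Voronoi diagram} $\fpvd(\SITES)$
records, for every point of the plane, the most distant site and the corner or
edge that realizes this distance. It answers farthest-site queries, and a
smallest disk meeting all sites can be read off from it in linear time.

When the sites are segments, the diagram can be computed in $O(n\log n)$
time~\cite{adk}. When they are finite point sets, it can have size
$\Theta(nk)$~\cite{hks}. Cheong et al.~\cite{cheong} proved that for disjoint
connected sites its size is $O(n)$, and computed it in $O(n\log^3 n)$ time.
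The difficulty is that regions can be bounded and far from their sites, so they
have to be searched for. We know of no faster published algorithm.

Related diagrams have received more attention. For the Hausdorff Voronoi diagram
of non-crossing clusters, which poses the same difficulty, there are randomized
algorithms with expected time $O(n\log^2 n)$~\cite{cklp} and
$O(n\log n+k\log n\log k)$~\cite{kp}, and a deterministic one with time
$O(n\log^3 n)$~\cite{ikl}. Bae et al.~\cite{bop} recently bounded the size of
higher-order diagrams of polygons. For the simpler problem of decomposing $k$
disjoint polygonal chains into trapezoids, Chan~\cite{chan} recently obtained
deterministic time $O(n+k\log k)$.

We show that $\fpvd(\SITES)$ can be computed deterministically in time
\[
O\bigl(n+k\log k\,\log(2n/k)\bigr).
\]
This is both $O(n\log k)$ and $O(n+k\log k\log\log k)$. The time drops to the
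optimal $O(n+k\log k)$ if no site exceeds the average size by more than a
factor $2^{(\log k)^{\varepsilon_0}}$, for a constant $\varepsilon_0>0$. The
same bounds follow for the smallest disk meeting all sites. We do not reach
$O(n+k\log k)$ for every input: a factor of at most $O(\log\log k)$ remains
when the sizes are very uneven and $n$ lies between $k$ and
$k\log k\log\log k$.

Our algorithm works on the sphere, where regions are connected, as Cheong et
al.\ observed. It first finds only the $O(k)$ vertices defined by three sites,
in the spirit of compact Voronoi diagrams~\cite{mks}. It does so top-down,
using samples and planar separators to keep the total size of the subproblems
linear; see \cite{ar,agr,chan} for earlier recursions of this kind. Regions are
located by a search along the medial axis of their site, as
in~\cite{cheong,cklp}.

The main new step is the choice of the sample. A site does not have constant
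complexity, so the fast deterministic constructions of $\varepsilon$-nets do
not apply to it. We represent each site by a single edge of its medial axis,
cluster these edges, and keep a constant number of sites per cluster. Because
conflicts are connected, either a net of the kept sites works for a constant
fraction of all sites, or many sites lose a third of their remaining
medial axis.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:structure}
proves the structural facts we need. The algorithm is in
Section~\ref{sec:algorithm}, and Section~\ref{sec:conclusion} discusses the
remaining gap.

\section{Preliminaries}
\label{sec:prelim}

A \emph{site} $P$ is a connected plane straight-line graph with $|P|\geq1$
edges. It is given with the cyclic order of the edges at each corner; for a
polygon, this is just its list of corners. (Otherwise, sorting takes
$O(n\log n)$ additional time.) Corners and edges are called \emph{features}.
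We assume $k\geq2$ and the general position of~\cite{cheong}: no circle touches
four features, no three corners are collinear, and no two edges are parallel.
We use a real RAM that solves algebraic problems of constant size in constant
time. Coincidences among auxiliary objects are removed by symbolic
perturbation.

\paragraph{The sphere.}
We project the plane stereographically onto the sphere. A \emph{disk} is a
closed spherical cap, that is, a Euclidean disk, a halfplane, or the
complement of an open Euclidean disk. Centers and distances are spherical
unless we say otherwise. Let $\Psi_P(x)$ be the distance from $x$ to~$P$, and
let $D_P(x)$ be the disk with center $x$ and radius $\Psi_P(x)$.

\paragraph{Medial axes.}
The medial axis $\MA(P)$ is the closure of the set of centers of maximal disks
whose interior avoids~$P$. It has one tree in each face of $P$, with degree at
most three and $O(|P|)$ edges in total. The \emph{branches} at a point $y$ of a
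tree are the components left by removing~$y$.

A \emph{fiber} is a maximal great-circle arc that starts on $P$ and along which
$\Psi_P$ grows at unit speed. It ends on $\MA(P)$, and we call this direction
\emph{up}. For $x\notin P$, let $\pi_P(x)$ be the upper end of a fiber
through~$x$; the map $\pi_P$ is continuous. The fibers of a face are cyclically
ordered along its boundary. The medial axis and the fibers to its vertices cut
the faces into $O(|P|)$ \emph{slabs} of constant complexity, each with a single
nearest feature. (The outer fibers of an edge on the convex hull all end in one
leaf, and together form one slab.)

\paragraph{Farthest-polygon Voronoi diagrams.}
For $X\subseteq\SITES$, let $\Phi_X=\max_{P\in X}\Psi_P$. The \emph{region}
$\REG(P,X)$ is the open set where $P$ is the unique farthest site of~$X$. We
call $P$ \emph{essential} if its region is not empty, and we call
$\ACT(P,X)=\REG(P,X)\cap\MA(P)$ its \emph{active set}. Let $G(X)$ be the set of
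points with at least two farthest sites, and let $V(X)$ be the set of
\emph{vertices}, the points with three.

A disk that touches several sites has at most three contact points with them,
and a circle can be moved in or out independently at any three of its points.
We refer to this as \emph{transversality}. It implies that $G(X)$ consists of
curves that separate distinct regions and meet in threes at the vertices, and
that a vertex lies on no medial axis of its sites. It also implies that a site
tied for farthest is essential. Hence deleting an inessential site changes no
region.

The disks with center $x$ and radius $\Phi_X(x)$ are exactly those that meet
every site of $X$ while their interior misses some site. This description does
not mention centers. We call $x$ \emph{planar} if its disk avoids $\infty$. The
diagram $\fpvd(X)$ is obtained by keeping the planar points and passing to the
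Euclidean centers of their disks.

\paragraph{Tools.}
In a weighted set system, an $\varepsilon$-\emph{net} meets every range with
more than an $\varepsilon$ fraction of the weight. An
$\varepsilon$-\emph{approximation} is a subset in which every range has the
correct fraction up to an additive error~$\varepsilon$. We use three
deterministic tools.

\emph{Separators.} In a planar graph with $N$ nodes, we can find in $O(N)$ time
$O(N/\sqrt t)$ nodes whose removal leaves components of size at
most~$t$~\cite{ad}. If the degree is bounded and $t\leq N$, we can in
polynomial time divide the edges into $O(N/t)$ \emph{pieces}, each with $O(t)$
edges and $O(\sqrt t)$ \emph{boundary nodes} shared with other
pieces~\cite{fred}.

\emph{Table lookup.} Suppose that an object is described by $O(1)$ reals, and a
question about it is decided by $L$ first-order conditions of constant size.
Eliminate the quantifiers, and \emph{lift} the object to the vector in
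$\mathbb R^D$ of all monomials of bounded degree in its parameters. The answer
then depends only on the position of this vector relative to $O(L)$
hyperplanes. After $L^{O(1)}$ preprocessing, it can be looked up in $O(\log L)$
time~\cite{chazelle}. The lifted vector does not depend on the particular
conditions.

\emph{Partitions.} For $s\leq N^\alpha$, where $\alpha>0$ depends on $D$, a set
of $N$ points in $\mathbb R^D$ can be split in $O(N\log s)$ time into $O(s)$
classes of size $O(N/s)$, each inside a relatively open simplex, so that every
hyperplane crosses (meets without containing) $O(s^{1-1/D})$ of the
simplices~\cite{mat}. Together with lifting, this yields $(1/\rho)$-nets of
size $O(\rho\log\rho)$ for objects and ranges of constant complexity in
$O(N\log\rho)$ time, if $\rho$ is at most a small power of~$N$.

\section{Structure}
\label{sec:structure}

The first two lemmas are spherical versions of results in~\cite{cheong}. For
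two sites $P$ and $Q$, let
$\MA_Q(P)=\{x\in\MA(P):\Psi_Q(x)<\Psi_P(x)\}$.

\begin{lemma}\label{lem:subtree}
The set $\MA_Q(P)$ is connected, and it contains $\pi_P(q)$ for every $q\in Q$.
\end{lemma}
\begin{proof}
The point $q$ is interior to $D_P(\pi_P(q))$. Only disks of the face $W$ that
contains $Q$ can meet~$Q$. For $y$ on the tree of $W$, the components of
$W\setminus\operatorname{int}D_P(y)$ correspond to the branches at~$y$, and an
open disk centered on a branch extends only into the corresponding component
\cite[proof of Lemma~1]{cheong}. If $y\notin\MA_Q(P)$, the connected set $Q$
lies in one component, and so $\MA_Q(P)$ lies in one branch.
\end{proof}

Thus any site $Q\in X\setminus\{P\}$ with $\Psi_Q(y)\geq\Psi_P(y)$ gives a
\emph{direction} at $y\in\MA(P)$: the set $\ACT(P,X)$ lies in the component of
$\MA(P)\setminus\{y\}$ that contains $\pi_P(q)$, for any $q\in Q$.

\begin{lemma}\label{lem:regions}
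Let $|X|\geq2$. Every active set is connected, and every non-empty region is
simply connected. The boundary of $\REG(P,X)$ meets each fiber of $P$ at most
once and each edge of $\MA(P)$ at most twice. If $h$ sites are essential, then
$G(X)$ is a closed curve for $h=2$, and otherwise a connected cubic graph with
$2h-4$ vertices.
\end{lemma}
\begin{proof}
The active set is the intersection of the subtrees $\MA_Q(P)$, so it is
connected. Along a fiber, the disks $D_P(x)$ are nested and their circles share
only a point of~$P$. A site that meets one of these disks therefore meets the
interior of all higher ones. This gives the claims on the boundary, and shows
that moving up the fibers is a deformation retraction of the region onto the
active set. Since all faces are simply connected, $G(X)$ is connected, and
Euler's formula applies.
\end{proof}

In particular, the \emph{bisector} $G(\{P,Q\})$ is a closed curve, and three
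sites define two vertices or none. The two vertices differ in the cyclic order
of their regions, so a vertex is named by a cyclically ordered triple of
sites. The vertices on the boundary of a region appear in the order of their
fibers.

Let $R\subseteq\SITES$ with $|R|\geq2$. A site $P\notin R$ \emph{conflicts}
with a point $x$ if $\Psi_P(x)\geq\Phi_R(x)$. We obtain a point
$x\dn\in G(R)$ by moving down from $x$ along a fiber of a farthest site of $R$
until we reach $G(R)$. The second part of the next lemma has a well-known
analogue for abstract Voronoi diagrams~\cite{kmm}.

\begin{lemma}\label{lem:conflict}
If $P$ conflicts with $x$, it conflicts with $x\dn$. The points of $G(R)$ in
conflict with $P$ form a connected set.
\end{lemma}
\begin{proof}
From $x$ to $x\dn$, the function $\Phi_R$ decreases at unit speed, and $\Psi_P$
cannot decrease faster.

Let $\Omega=\REG(P,R\cup\{P\})$. By transversality, the conflict set on $G(R)$
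is the closure of $\Omega\cap G(R)$. Join two points of $\Omega\cap G(R)$ by a
simple path in~$\Omega$. Each passage of this path through a region
$\REG(Q,R)$ cuts that region in two. The set $\REG(Q,R\cup\{P\})$ is connected
and avoids the path, so it misses one of the two parts. The closure of that
part is in conflict with~$P$, and the passage can be rerouted along its
boundary in~$G(R)$.
\end{proof}

A \emph{range} of $Y\subseteq\SITES$ is a set $\{P\in Y:\Psi_P(x)>t\}$, for a
point $x$ and a real~$t$. Replacing $>$ by $\geq$ gives the same family of
sets. Consider the graphs of the functions $\Psi_P$ as surfaces in
$(x,t)$-space. As \emph{witnesses}, fix one point on each surface, one point on
the intersection curve of each pair, and all intersection points of triples.

\begin{lemma}\label{lem:ranges}
The ranges of $Y$ are exactly the sets that consist of the sites strictly above
some witness and an arbitrary subset of the sites through it. There are
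$O(|Y|\ell^2)$ ranges of size at most~$\ell$, for $\ell\geq1$.
\end{lemma}
\begin{proof}
These sets are ranges by transversality. Conversely, every range belongs to an
open cell of the arrangement of the surfaces. The boundary of this cell
contains an entire surface, an entire intersection curve, or a triple point,
and so it contains a witness.

By Lemma~\ref{lem:regions}, every subfamily has only linearly many witnesses
with none of its sites above them. The Clarkson--Shor bound~\cite{cs} then
gives $O(|Y|\ell^2)$ witnesses with at most $\ell$ sites above. Each accounts
for at most eight ranges.
\end{proof}

Finally, we single out one point per site from which closed curves of the
diagram can be traced. This refines \cite[Lemma~13]{cheong}, which provides
$O(n)$ such points. Root the tree of $\MA(P)$ in the face containing $\infty$
at $\pi_P(\infty)$, and root every other tree at a leaf on~$P$. The \emph{top
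point} of an essential site $P$ is the point of the closure of
$\ACT(P,\SITES)$ nearest to the root.

\begin{lemma}\label{lem:top}
Every simple cycle of $G(\SITES)$ that consists of planar points passes through
a top point.
\end{lemma}
\begin{proof}
View the cycle in the plane. Among the sites whose regions lie inside it,
choose $P$ with inclusion-minimal convex hull, and let $z$ be its top point.
The disk $D_P(z)$ avoids $\infty$ and has positive radius, so $z$ is not the
root. Hence $z$ lies on the boundary of $\REG(P,\SITES)$, and $D_P(z)$ touches
$P$ in two points $a,b$ and touches another site~$Q$.

We claim that $Q$ lies in a bounded face of $P\cup ab$. This is clear if $Q$
lies in a bounded face of~$P$. Otherwise, $\MA_Q(P)$ and the root lie in
different branches at~$z$. As in the proof of Lemma~\ref{lem:subtree}, the
chord $ab$ then separates $Q$ from $\infty$ within the outer face. So the hull
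of $Q$ is strictly contained in that of~$P$, and the region of $Q$ is outside
the cycle. Since $z$ lies on the boundary of both regions, it is on the cycle.
\end{proof}

\section{Algorithm}
\label{sec:algorithm}

Let $m=2^{(\log n)^\delta}$, where $\delta>0$ is a small constant chosen in
Section~\ref{sec:small}. A site is \emph{small} if it has at most $m$ edges,
and \emph{large} otherwise. We may assume that $n$ exceeds a suitable constant.

\begin{theorem}\label{thm:main}
The farthest-polygon Voronoi diagram of $k$ disjoint sites with $n$ edges in
total can be computed deterministically in time $O(n+k\log k\,\log(2n/k))$.
There is a constant $\varepsilon_0>0$ such that the time is $O(n+k\log k)$ if
no site has more than $2^{(\log k)^{\varepsilon_0}}n/k$ edges. In the algebraic
computation tree model, $\Omega(n+k\log k)$ time is necessary even in this
case.
\end{theorem}
\begin{proof}
We preprocess the sites in $O(n)$ time (Lemma~\ref{lem:primitives}). There are
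at most $n/m$ large sites, so Lemma~\ref{lem:slow} finds the vertices of their
diagram in time $(n/m)\log^{O(1)}n=O(n)$. Lemma~\ref{lem:fast} finds the
vertices for the small sites in time $O(n+k\log n)$, and
Lemma~\ref{lem:expand} builds both diagrams within the same bound. If both
kinds of sites occur, Lemma~\ref{lem:merge} merges the diagrams in time
$O(n+k\log n\,\log(2n/k))$. In these bounds we may replace $\log n$ by
$\log k$, because $k\log^2(2n/k)=O(n)$.

For the second claim, take $\varepsilon_0=\delta/2$. If $n\geq k\log^2k$, or if
$k$ is bounded, the first bound is already $O(n)$. Otherwise all sites are
small, and no merge is needed.

For the lower bound, place $k$ tiny sites with nearly equal numbers of edges at
the corners of a convex $k$-gon. All of them appear at infinity. Relabeling
them gives $(k-1)!$ different cyclic orders in the output, which forces depth
$\Omega(k\log k)$. Reading the input takes $\Omega(n)$ time.
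\end{proof}

\subsection{Primitive operations}

\begin{lemma}\label{lem:primitives}
After $O(|P|)$ preprocessing for each site $P$, we can find $\Psi_P(x)$,
$\pi_P(x)$, the slab of a point~$x$, or a direction in $\MA(P)$ in time
$O(\log(2|P|))$. For sites with at most $\mu\geq2$ edges, we can find a point
on the bisector of two sites, or the vertices of three sites, in time
$O(\log^3\mu)$.
\end{lemma}
\begin{proof}
The maximal disks with $\infty$ in their interior are given by the
farthest-point Voronoi diagram of the convex hull of~$P$~\cite{agss}. Those in
a bounded face are given by the medial axis of that face, which is a simple
polygon after an infinitesimal opening~\cite{csw}. Every other maximal
Euclidean disk enters a pocket behind a hull edge $ab$, and it avoids the two
rays that extend~$ab$. We apply~\cite{csw} to the polygon formed by the pocket,
these rays, and a symbolically large box. All these algorithms take linear
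time. We cut each slab into $O(1)$ monotone parts in a planar chart, build a
point-location structure~\cite{egs}, and decompose the trees into heavy paths.
This gives the first claim.

Suppose that $\Psi_P-\Psi_Q$ or $\Psi_P-\max(\Psi_Q,\Psi_{Q'})$ has opposite
signs at the ends of an arc of constant degree, or of a path in $\MA(P)$. Then
we can find a zero in $O(\log^2\mu)$ time. Binary search reduces a path to one
edge. We then run the point locations on the unknown zero, as in~\cite{cheong}.
Each comparison cuts the arc into $O(1)$ parts, and we keep a part with a sign
change. In the end the nearest features are known. Applied to an arc from $P$
to~$Q$, this gives a point on their bisector.

Now take three sites $P,Q,Q'$, with $q\in Q$ and $q'\in Q'$. If $\pi_P(q)$ and
$\pi_P(q')$ are in different trees, then $P$ is inessential. If
$\pi_P(q')\in\MA_Q(P)$, this point is in the region of~$P$, and we find a point
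of the region's boundary on a fiber below it. Otherwise we find the point $z$
where the path from $\pi_P(q)$ to $\pi_P(q')$ leaves $\MA_Q(P)$. By
Lemma~\ref{lem:subtree}, $P$ is essential exactly if $z\in\MA_{Q'}(P)$, and
then $z$ is on the boundary of its region. We treat $Q$ and $Q'$ in the same
way.

If some site is inessential, there are no vertices. Otherwise the graph has
three edges, and we know points on at least two of them, say those between $P$
and $Q$ and between $P$ and~$Q'$. Moving down a fiber of $P$ from the second
point, we reach the bisector of $P$ and $Q$ at a point where $Q'$ is farthest.
So we have two points on this bisector at which $\Psi_{Q'}-\Psi_P$ has opposite
signs, and each arc between them contains one vertex.

Map a fiber of $P$, in the face containing $Q$, to its point on the bisector.
If it has none, map it to the point where the tree path from its upper end
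enters $\MA_Q(P)$. This map preserves the cyclic order, and it is evaluated by
finding one zero. Binary search over the fibers that bound slabs therefore
finds the slabs of $P$ containing the two vertices in $O(\log^3\mu)$ time. We
do the same for~$Q$, and for $Q'$ on its bisector with~$P$. The resulting
features define $O(1)$ candidates, which we test.
\end{proof}

We call these the \emph{primitive operations}. When we count them, an ordinary
step also counts as one.

\begin{lemma}\label{lem:sampling}
A $(1/r)$-approximation of $Y$ of size $r^{O(1)}$ can be computed with
$|Y|\,r^{O(1)}$ primitive operations. For weighted $Y$, a $(1/r)$-net of size
at most $c_1r$ can be computed with $|Y|^{O(1)}$ primitive operations, where
$c_1$ is an absolute constant.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ranges}, we can list the $O(|Y'|^3)$ ranges of any subset
$Y'$ with polynomially many operations. This is all that the approximation
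algorithm of~\cite{cm} requires.

For the net we follow~\cite{mdg}. Round the weights and replace them by
multiplicities, with $N=O(|Y|)$ elements in total. For each $\sigma=2^jN/r$,
$j\geq0$, choose a maximal family of ranges with sizes in $[\sigma,2\sigma)$
and pairwise symmetric differences at least $\sigma/2$. By
Lemma~\ref{lem:ranges} and the shallow packing lemma~\cite{deg}, it has
$O(N/\sigma)$ members. Every range of such a size contains more than a quarter
of some member. So we take a $(1/4)$-net of constant size in each member.
\end{proof}

The \emph{refined diagram} of $X$ consists of $G(X)$, the parts of the slab
boundaries of each site inside its region, and some further fibers. From each
breakpoint of $G(X)$ we draw the fibers up to the medial axes, and continue
down on the other side until $G(X)$. Each \emph{cell} then lies in a slab and
has constant complexity. It has a bottom on $G(X)$, two fibers as sides, and a
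top on a medial axis. It has a unique neighbor across each side and across its
top. For a single site, the cells are the slabs.

\begin{lemma}\label{lem:expand}
Given $V(X)$, we can compute the refined diagram, a point-location structure
for it, and $\fpvd(X)$ in time $O(n+k\log n)$. There are $O(n)$ cells.
\end{lemma}
\begin{proof}
Sorting the vertices of each site by their fibers gives the edges of $G(X)$. If
there is no vertex, we find one essential site as the farthest site from any
point, the other as the farthest site from a point of the first, and then a
point on their bisector.

We trace each edge through the slabs of its two sites, as in~\cite{kirk}, at
constant cost per slab boundary crossed. By Lemma~\ref{lem:regions}, the
boundary of $\REG(P,X)$ has $O(|P|)$ crossings with the slab boundaries of~$P$.
There are thus $O(n)$ breakpoints, and their fibers are inserted by merging
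sorted lists. Point location is set up as in Lemma~\ref{lem:primitives}. We get
$\fpvd(X)$ by clipping the cells to their planar points and erasing the fibers
that do not separate different features.
\end{proof}

\subsection{Dividing the problem}

A \emph{foot} of a site $P\notin R$ is a point of $G(R)$ in conflict with~$P$.
We store it with its fibers, so that feet on the same edge can be compared in
constant time. A site without a foot is inessential, by
Lemma~\ref{lem:conflict}.

Given at most $N$ feet and $u\geq1$, the \emph{$u$-subdivision} $\Gamma$ of
$G(R)$ is obtained by adding at most $u+1$ nodes of degree two, so that each
edge carries at most $\lceil N/u\rceil$ feet. We break ties arbitrarily and
allow edges of length zero. For $|R|=O(u)$, repeated selection finds $\Gamma$
in $O(N\log(2u))$ time. By Lemma~\ref{lem:conflict}, a graph search from the
foot of $P$ finds all nodes in conflict with~$P$. It uses $O(1)$ primitive
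operations to start and $O(1)$ per node found.

\begin{lemma}\label{lem:divide}
Let $|X|\leq N$ and $r^2\leq N$. Suppose we are given $R\subseteq X$ with
$2\leq|R|=O(r)$, such that every point conflicts with $O(N/r)$ sites of~$X$,
and a foot for each site of $X\setminus R$. With $O(N\log r)$ time and
$O(N)+r^{O(1)}$ primitive operations, we can find sets
$B_i\subseteq X_i\subseteq X$ such that:
\begin{enumerate}
\item $|X_i|=O(N/\sqrt r)$ and $\sum_i|B_i|=O(N/r^{1/4})$.
\item The sets $I_i=X_i\setminus B_i$ are disjoint, and
  $\REG(P,X_i)=\REG(P,X)$ for $P\in I_i$.
\item With $B=\bigcup_iB_i$,
\[
V(X)=\bigcup_i\{v\in V(X_i): v\text{ has a site in }I_i\}\;\cup\;
\Bigl(V(B)\setminus\bigcup_i\bigl(V(B_i)\setminus V(X_i)\bigr)\Bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Compute $G(R)$ by brute force, form its $r$-subdivision $\Gamma$, and find the
$O(N)$ conflicts between sites and nodes. A site in conflict with an edge has
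its foot there or conflicts with an endpoint. So each edge has $O(N/r)$
conflicts.

Divide $\Gamma$ into $O(\sqrt r)$ pieces, each with $O(\sqrt r)$ edges and
$O(r^{1/4})$ boundary nodes. Let $X_i$ consist of $R$ and the sites in conflict
with piece~$i$. Let $B_i$ consist of $R$ and the sites in conflict with a
boundary node of piece~$i$. The size bounds follow. Since conflicts are
connected, a site of $I_i$ conflicts with no other piece. Hence the $I_i$ are
disjoint and $X_i\cap B=B_i$.

If a site of $I_i$ conflicts with $x$, then $x\dn$ lies in piece~$i$. Therefore
every site $Q\in X$ with $\Psi_Q(x)\geq\Phi_R(x)$ belongs to~$X_i$. This proves
the claim on regions, and shows that $X$ and $X_i$ have the same vertices with
a site in~$I_i$.

The other vertices of $X$ are those $v\in V(B)$ at which no site of any $I_i$
is farther. If a site of $I_i$ is farther at~$v$, then the three sites of $v$
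belong to $X_i\cap B$, and so $v\in V(B_i)\setminus V(X_i)$. Conversely, at any
point of $V(B_i)\setminus V(X_i)$, some site of $I_i$ is farther.
\end{proof}

The formula is evaluated in linear time by radix sorting the names of the
vertices. It gives a first algorithm, with polylogarithmic overhead.

\begin{lemma}\label{lem:slow}
For $N\geq2$ sites, $V(X)$ can be computed with $O(N\log^{c_2}N)$ primitive
operations, where $c_2$ is an absolute constant.
\end{lemma}
\begin{proof}
Fix $r$ for the whole recursion as a large constant times $\log^4N$. Subproblems
with fewer than $r^2$ sites are solved by brute force. In a larger one, let $R$
be a $(1/2r)$-net of a $(1/2r)$-approximation, padded to at least two sites.
The range $\{P:\Psi_P(x)>\Phi_R(x)\}$ avoids~$R$, and at most three sites are
tied. So $R$ satisfies the hypothesis of Lemma~\ref{lem:divide}.

Any vertex of $R\cup\{P\}$ that involves $P$ is a foot of~$P$. If there is no
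such vertex, $P$ conflicts with all of $G(R)$ or with none of it, and we test
one point. We delete the sites without a foot, apply Lemma~\ref{lem:divide},
and recurse on all $X_i$, all $B_i$, and~$B$.

Each level costs $r^{O(1)}$ operations per site. Sizes at least halve, so there
are at most $\log N$ levels. The total size grows by a factor
$1+O(1/\log N)$ per level, so it stays $O(N)$.
\end{proof}

\subsection{Computing the vertices for small sites}
\label{sec:small}

Now all sites are small. We fix $r=2^{\lceil\log^3m\rceil}$, so that a
primitive operation takes $O(\log r)$ time. Our aim is to provide the input of
Lemma~\ref{lem:divide} in $O(\log r)$ amortized time per site, whenever
$|X|>r^C$ for a large constant~$C$.

Each site $P\in X$ carries a \emph{candidate subtree} $T_P\supseteq\ACT(P,X)$,
made of edges of $\MA(P)$. Initially this is the tree of the face that contains
some other site of~$X$. The \emph{anchor} of $P$ is an edge of $T_P$ with at
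most two thirds of the edges on either side.

To \emph{test} $P$ against a set $R\subseteq X\setminus\{P\}$ of size $O(r)$,
we ask whether its anchor contains a point $x$ with $\Psi_P(x)>\Phi_R(x)$. This
is one condition of constant size for each of the $O(rm)$ cells of the refined
diagram of~$R$. After $r^{O(1)}$ preprocessing, a test therefore takes
$O(\log r)$ time by table lookup.

If such an $x$ exists, then $P$ \emph{passes}, and $x\dn$ is a foot. Otherwise
$P$ \emph{fails}, and its anchor avoids $\ACT(P,X)$. We locate an interior
point of the anchor in the diagram of~$R$. The farthest site there gives a
direction, and we keep only the part of $T_P$ beyond the anchor on that side.
If nothing is left, $P$ is inessential and is deleted. A site fails
$O(\log m)$ times, and all its successive anchors are found in $O(|P|)$ time.
We account for this last cost separately.

\begin{lemma}\label{lem:round}
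Let $Y\subseteq X$ with $|Y|\geq r^{C-1}$, and let $2\leq u\leq r$. In time
$O(|Y|\log r)$ we can choose $R'\subseteq Y$ with $2\leq|R'|=O(u)$, test the
other sites of $Y$ against~$R'$, and declare some sites \emph{settled},
including those of~$R'$, so that:
\begin{enumerate}
\item Relative to $R'$, every point conflicts with $O(|Y|/u)$ settled sites.
\item At least half of the sites of $Y$ are settled or have failed.
\end{enumerate}
\end{lemma}
\begin{proof}
We use a constant $J$, fixed below, and $\varepsilon=2^{-J}/10$. Lift the
anchors to $\mathbb R^D$ and partition them with parameter $s=r^{3D}$. For each
class $K$, compute an $\varepsilon$-approximation $A_K$ of its sites, of
constant size, and give each of its members weight $|K|/|A_K|$. Let $R'$ be a
$(1/u)$-net of the weighted union of all~$A_K$, padded to at least two sites.

Test the sites of $Y\setminus R'$, and form the $u$-subdivision $\Gamma$ of
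$G(R')$ for the feet obtained. A site that passes is settled if it conflicts
with at most $2^J$ nodes of~$\Gamma$. A truncated graph search decides this
with $O(1)$ primitive operations. The total time is
$O(|Y|\log r)+r^{O(1)}$, which is $O(|Y|\log r)$ for large~$C$.

Suppose that a settled site conflicts with~$x$. Then it conflicts with $x\dn$.
Its conflicts on $\Gamma$ are connected and include at most $2^J$ nodes, so its
foot is on one of $O(1)$ edges near $x\dn$. This proves the first claim.

For the second claim, cut the cells of the refined diagram of $R'$ along the
fibers through the nodes of~$\Gamma$. There are $O(r^2)$ cells, and the bottom
of each lies on one edge of~$\Gamma$. Whether an anchor passes in a given cell
is decided by $O(1)$ hyperplanes. The classes crossed by any of these
hyperplanes contain
\[
O(r^2)\cdot O(s^{1-1/D})\cdot O(|Y|/s)=O(|Y|/r)\leq|Y|/10
\]
sites. Now let $K$ be an uncrossed class in which some site passes. Then all
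its sites pass in one and the same cell. Hence they all conflict with a common
edge $e_K$ of~$\Gamma$.

For $0\leq j<J$, let $L_{K,j}$ be the set of nodes at graph distance $j$ from
the nearer endpoint of~$e_K$. Since the degree is at most three,
$|L_{K,j}|\leq2^{j+1}$. If a site of $K$ conflicts with no node of $L_{K,j}$,
then by connectivity it conflicts only with nodes of earlier layers, and it is
settled.

Let $w(K,v)$ be the weight of the sites of $A_K$ with
$\Psi_P(v)\geq\Phi_{R'}(v)$. By the net property, and because at most three
sites are tied, $\sum_Kw(K,v)\leq2|Y|/u$ for every node~$v$. The graph $\Gamma$
has at most $c_3u$ nodes, where $c_3$ depends only on $c_1$, and in particular
not on~$J$. For each class, choose the layer $L_K$ of least weight. As the $J$
layers of a class are disjoint,
\[
\sum_K\sum_{v\in L_K}w(K,v)\leq\frac{2c_3|Y|}{J}.
\]
At most $w(K,v)+\varepsilon|K|$ sites of $K$ conflict with~$v$. The number of
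unsettled sites in these classes is therefore at most
$2c_3|Y|/J+2^J\varepsilon|Y|$. For $J=\lceil20c_3\rceil$ this is at most
$|Y|/5$. Altogether, at most $3|Y|/10$ sites pass without being settled.
\end{proof}

\begin{lemma}\label{lem:fast}
The vertices of the diagram of the small sites can be computed in time
$O(n+k\log n)$.
\end{lemma}
\begin{proof}
Consider a subproblem $X$ with $N$ sites. If $N\leq r^C$, we use
Lemma~\ref{lem:slow}. Otherwise we start with $Y=X$ and $R=\emptyset$. While
$|Y|>N/r$, we apply Lemma~\ref{lem:round} with
$u=\lceil r\sqrt{|Y|/N}\,\rceil$. If at least a quarter of $Y$ fails, we keep
the new candidate subtrees and discard the rest of the round. Otherwise at
least a quarter is settled. In that case we add $R'$ to $R$ and remove the
settled sites from~$Y$. Deleted sites leave both $X$ and~$Y$.

Over the successful rounds, $|Y|$ decreases geometrically. Thus the values $u$
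sum to $O(r)$, and the values $|Y|/u$ sum to $O(N/r)$. Enlarging a sample only
removes conflicts. So $|R|=O(r)$, and every point conflicts with $O(N/r)$
sites, including those left in~$Y$. We pad $R$ to two sites if necessary, and
test each other site against $R$ until it passes or is deleted. The time is
$O(N\log r)$, plus $O(\log r)$ per failure; the failures pay for the discarded
rounds.

We now apply Lemma~\ref{lem:divide}. The sets $B_i$ and $B$ are handled by
Lemma~\ref{lem:slow} in $O(N)$ time, since $r^{1/4}$ exceeds every fixed power
of $\log n$. We recurse on the~$X_i$. A site of $I_i$ keeps its candidate
subtree, which is valid because its region is unchanged. A site of $B_i$ starts
afresh.

The recursion has $O(\log n/\log r)$ levels. The total size grows by a factor
$1+O(r^{-1/4})$ per level, so it stays $O(k)$. The terms $O(N\log r)$ therefore
sum to $O(k\log n)$. The leaves cost $O(k\log^{c_2+1}r)$. Each start of a site
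$P$ leads to a cost $O(|P|+\log m\log r)$ for anchors and failures. The first
starts thus cost $O(n+k\log m\log r)$. There are $O(k\log n/r^{1/4})$ later
starts, and they cost $O(k)$ in total. Since $\log r=O((\log n)^{3\delta})$,
all terms are $O(n+k\log n)$ for $\delta=1/(3c_2+4)$.
\end{proof}

\subsection{Merging the small and the large sites}

It remains to merge two diagrams, once. We need a batched search along disjoint
arcs. Iacono et al.~\cite{ikl} solve this problem for segments and
pseudo-segments, but our arcs can cross several times.

\begin{lemma}\label{lem:search}
Consider $\nu$ red and blue arcs of constant degree, where arcs of the same
color do not cross. Each red arc has a hidden point. At a crossing with a blue
arc, a query of cost $w\geq1$ returns a closed side of the crossing that
contains this point. In time $O(w\nu\log\nu)$ we can shrink each red arc to a
subarc that contains its hidden point and has no crossing in its interior.
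\end{lemma}
\begin{proof}
We work in a planar chart with monotone arcs. Let $\rho=\nu^\gamma$ for a small
constant $\gamma>0$. Compute a $(1/\rho)$-net of the blue arcs with respect to
curved trapezoids. For each red arc, look up its sorted list of crossings with
the net, and shrink it by binary search until it crosses no net arc. Then
compute a $(1/\rho)$-net of the shortened red arcs.

The two nets do not cross each other. Their vertical decomposition thus has
$O(\rho\log\rho)$ trapezoids, each met by $O(\nu/\rho)$ arcs. Drop the blue net
arcs, and regard the red net arcs as lying slightly above their position.
Choose $O(\rho^{3/4}\log\rho)$ separator trapezoids that leave components of at
most $\sqrt\rho$ trapezoids. Using another lookup, cut all arcs at the
boundaries of the separator trapezoids. This creates
$O(\nu\log\rho/\rho^{1/4})$ additional pieces.

We recurse in each component and in each separator trapezoid. On a red piece,
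we search for the point nearest along the arc to the hidden point. Constant-size
problems are solved by querying all crossings. At the end, no crossing lies
between the two innermost answers on a red arc.

The subproblems have size $O(\nu^{1-\gamma/2})$ and total size
$(1+o(1))\nu$, and producing them takes $O(w\nu\log\nu)$ time. The bound follows
by induction.
\end{proof}

The time bound does not require the answers to be consistent. We may therefore
include arcs that have no hidden point.

\begin{lemma}\label{lem:merge}
Let $\SITES$ be partitioned into non-empty sets $\SITES_1$ and $\SITES_2$.
Given their refined diagrams, we can compute $\fpvd(\SITES)$ in time
$O(n+k\log n\,\log(2n/k))$.
\end{lemma}
\begin{proof}
Following~\cite{cheong}, we call the two sets red and blue, and we call a point
\emph{purple} if $\Phi_{\SITES_1}=\Phi_{\SITES_2}$ there. The purple points
form disjoint cycles of $G(\SITES)$. We need the cycles that contain a planar
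point. If such a cycle is not entirely planar, it contains a point whose disk
is a halfplane. We find these points in $O(n)$ time, by merging the cyclic
lists of unbounded cells of $\fpvd(\SITES_1)$ and $\fpvd(\SITES_2)$. Every
other cycle we need contains a purple top point, by Lemma~\ref{lem:top}. We
show how to find these for the red sites; the blue ones are symmetric.

\emph{Reduction to one arc per site.}
For a red site $P$, we search in the closure of $\ACT(P,\SITES_1)$. If $P$ is
the only red site, we use instead the tree of a face that contains a blue site.
Suppose that $P$ has a purple top point~$z$, and that we know the blue cell of
a point $y$ of this tree. If $\Psi_P(y)>\Phi_{\SITES_2}(y)$, then $y$ is in the
closure of $\ACT(P,\SITES)$, and $z$ lies towards the root. Otherwise the
farthest blue site gives a direction. In both cases we obtain a closed branch
that contains~$z$, in time $O(w_P)$, where $w_P=\log(2|P|)$.

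A centroid search with $O(w_P)$ point locations reduces the tree to a single
arc $\alpha_P$, in time $O(|P|+w_P\log n)$. These arcs do not cross, since they
lie in different red regions.

\emph{Reduction to one blue cell.}
If $|P|\geq\log^2n$, we run the point location on the unknown point~$z$, as in
Lemma~\ref{lem:primitives}. This takes $O(\log^2n)=O(|P|)$ time. The remaining
sites have $w_P=O(\log\log n)$, and we treat them in three steps.

First, choose $O(n/\log^2n)$ separator cells of the blue diagram that leave
groups of at most $\log^4n$ cells. Each separator cell is a group of its own.
The boundaries of the separator cells form $O(n/\log^2n)$ non-crossing blue
arcs. For each power of two $w$, apply Lemma~\ref{lem:search} to these and to
the arcs $\alpha_P$ with $w/2<w_P\leq w$. This takes
$O(n+\log n\sum_Pw_P)$ time in total. Each $\alpha_P$ now lies in one group,
which one point location identifies.

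Second, separate each group into subgroups of at most $\log n$ cells, using
$O(n/\sqrt{\log n})$ separator cells in total. Apply Lemma~\ref{lem:search}
inside each group, to batches of up to $\log^4n$ red arcs. This takes time
$O\bigl((n/\sqrt{\log n}+k)(\log\log n)^2\bigr)$, and another point location
identifies the subgroup of each arc.

Third, intersect $\alpha_P$ with the cells of its subgroup, and search among
the $O(\log n)$ crossings by median selection. This takes $O(\log n)$ time and
leaves a subarc inside one cell. There we solve $\Psi_P=\Phi_{\SITES_2}$
directly. We obtain $O(1)$ purple points, and $z$ is among them if it exists.

\emph{Tracing.}
From each starting point we trace the purple cycle through the cells of both
diagrams, until it closes or reaches a vertex seen before. An edge of
$G(\SITES)$ carries $O(1)$ starting points: two sites define at most two
halfplanes \cite[Lemma~4]{cheong}, and each site contributes $O(1)$ further
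points. So each edge is traced $O(1)$ times. By Lemma~\ref{lem:regions}, the
purple cycles cross each side of a cell at most once and each top at most
twice, at constant cost per crossing. They cross a bottom only at one of the
$O(k)$ vertices of $G(\SITES)$, where we use point location. Tracing thus takes
$O(n+k\log n)$ time.

Finally, we cut both planar diagrams along the purple curves and keep, on each
side, the diagram of the farther color. The total time is
$O(n+\log n\sum_Pw_P)$, and $\sum_Pw_P\leq k\log(2n/k)$ by concavity.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

In terms of $n$ alone, the deterministic complexity of computing
farthest-polygon Voronoi diagrams is $\Theta(n\log n)$. In terms of $n$ and
$k$, it is $\Theta(n+k\log k)$ in each of three cases: when $n=O(k)$, when
$n=\Omega(k\log k\log\log k)$, and when no site is vastly larger than the
average.

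Whether $O(n+k\log k)$ time suffices for all inputs remains open. The extra
factor arises only in Lemma~\ref{lem:merge}, when many sites of moderate size
are located in the diagram of a few very large ones. There a site $P$ makes
$O(\log(2|P|))$ point locations in the large diagram, and $O(\log n)$ direction
queries in its own medial axis. Closing the gap by this approach would require
reducing both costs.

\end{document}
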